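\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A converse theorem for the duality of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41, 33D15}
\keywords{duality, multiple Dirichlet series, converse theorem, connected sums}

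\begin{abstract}
We determine all multiple Dirichlet series, with complex frequencies and coefficients, that satisfy the duality of multiple zeta values.
We assume a growth condition, which is automatic for series with positive terms.
The proof shows that every such duality comes from a symmetric connector, and that the connector is a beta function or a $q$-analogue of one.
\end{abstract}
\maketitle

\section{Introduction}
The multiple zeta values
\[
\zeta(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\]
have a symmetry, called \emph{duality}, whose first instance is Euler's identity $\zeta(1,2)=\zeta(3)$ (see \cite{Hoffman,Zagier}).
Its usual proof is the substitution $t\mapsto1-t$ in an iterated integral.
That proof applies to any two differential forms which are exchanged, up to sign, by a decreasing involution of the interval.
Iterated integrals with a duality are therefore plentiful.

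For nested series, only a few examples are known.
Ohno's relation~\cite{Ohno} says that duality survives when each factor $n^{-k}$ is replaced by $(n+\gamma)^{-1}n^{1-k}$.
Bradley~\cite{Bradley} obtained duality and Ohno's relation for the Bradley--Zhao $q$-analogue, and Zhao~\cite{Zhao} obtained duality for the Schlesinger--Zudilin $q$-analogue.
Akhilesh's symmetric double tails~\cite{Akhilesh} give an example in which the summation variables are shifted and the largest one carries an extra weight.
Further examples with weights made of gamma factors appear in \cite{Igarashi,HiroseSatoSeki}.

It is natural to ask for a converse, in the spirit of Hamburger's characterization of the Riemann zeta function by its functional equation~\cite{Hamburger}.
Nested series over other sequences, such as the zeros of Bessel functions, were studied by Wakhare and Vignat~\cite{WakhareVignat}.
Double shuffle and duality relations for multiple Dirichlet series are also the subject of a recent preprint of Keilthy~\cite{Keilthy}.
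(We have not had access to its text, and so cannot compare the statements.)
To formulate the problem, we fix some notation.

An \emph{index} is a nonempty tuple $\bk=(k_1,\ldots,k_r)$ of positive integers.
Its \emph{depth} is $r$, its \emph{weight} is $\wt(\bk)\coloneqq k_1+\cdots+k_r$, and it is \emph{admissible} if $k_r\geq2$.
We identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$ in two letters $x,y$.
The admissible indices are then the words $ygx$, where $g$ is any word, possibly the empty word $1$.
We write $|g|$ for the length of $g$.
Let $\tau$ be the operation that reverses a word and exchanges $x$ with $y$.

\begin{definition}\label{def:series}
Let $(\lambda_n)_{n\geq1}$ and $(c_n)_{n\geq1}$ be sequences of nonzero complex numbers with $|\lambda_n|\to\infty$.
Let $(v_n)_{n\geq1}$ be a sequence of complex numbers, not all zero.
The associated \emph{multiple Dirichlet series} is
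\[
Z(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r}\frac{c_{n_1}\cdots c_{n_r}}{\lambda_{n_1}^{k_1}\cdots\lambda_{n_r}^{k_r}}\,v_{n_r}.
\]
Let $|Z|(\bk)$ denote the sum of the absolute values of the terms.
We call $Z$ \emph{tame} if there is a constant $K$ with $|Z|(\bk)\leq K^{\wt(\bk)}$ for every admissible $\bk$.
We say that $Z$ \emph{satisfies duality} if $Z(\bk)=Z(\tau(\bk))$ for every admissible $\bk$.
\end{definition}

The frequencies $\lambda_n$ need not be distinct, and their absolute values need not increase.
Throughout the paper, we put
\[
\beta_n\coloneqq\lambda_n/c_n,\qquad (a;q)_\infty\coloneqq\prod_{j\geq0}(1-aq^j).
\]

\begin{problem}\label{prob}
Which multiple Dirichlet series satisfy duality?
\end{problem}

Our main theorem solves Problem~\ref{prob} for all tame series.

\begin{theorem}\label{thm:main}
A multiple Dirichlet series is tame and satisfies duality if and only if it is of one of the following two types, with $\mu,\kappa\in\bbC^\times$.
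\begin{enumerate}
\item[(I)] There are $\alpha,\gamma\in\bbC$ with $\re\alpha>-1$ such that
\[
\lambda_n=\mu(n+\alpha),\qquad \beta_n=\mu(n+\gamma),\qquad
v_n=\kappa(\beta_1+\lambda_n)\frac{\Gamma(n+\gamma+1)}{\Gamma(n+\alpha+\gamma+2)}.
\]
\item[(II)] There are $q,\eta,\xi\in\bbC$ with $0<|q|<1$ and $|q\eta|<1$ such that
\[
\lambda_n=\mu(q^{-n}-\eta),\qquad \beta_n=\mu(\eta-\xi q^n),\qquad
v_n=\kappa(\beta_1+\lambda_n)q^n(\xi q^{n+2};q)_\infty\prod_{j=2}^n(\eta-\xi q^j).
\]
\end{enumerate}
The formulas for $\lambda_n$ and $v_n$ hold for $n\geq1$, and those for $\beta_n$ hold for $n\geq2$.
The number $\beta_1\neq0$ is arbitrary.
\end{theorem}

As in Definition~\ref{def:series}, the parameters must be such that no $\beta_n$ vanishes.
Akhilesh's tails are of type~(I), with $\beta_n=\lambda_n=n+\alpha$ for all $n$ and $\alpha$ a nonnegative integer.
When the weight $v_n$ is absent, only the generating series of Ohno's relation and of its $q$-analogue remain.

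\begin{corollary}\label{cor:ohno}
Suppose that $v_n=1$ for all $n$.
Then $Z$ is tame and satisfies duality if and only if either
\[
\lambda_n=\mu n,\qquad c_n=\frac{n}{n+\gamma}\qquad(n\geq1),
\]
or
\[
\lambda_n=\mu(q^{-n}-1),\qquad c_n=\frac{q^{-n}-1}{1-\xi q^n}\qquad(n\geq1),
\]
for some complex parameters with $\mu\neq0$ and $0<|q|<1$.
\end{corollary}

Up to scaling, $\xi=1$ gives the Bradley--Zhao model.
The value $\xi=0$ gives the Schlesinger--Zudilin model, with each entry of the index lowered by one.
We also obtain a characterization of the multiple zeta values themselves, with no growth condition.

\begin{corollary}\label{cor:hamburger}
Let $(\lambda_n)_{n\geq1}$ be any sequence of positive real numbers for which
\[
\sum_{0<n_1<\cdots<n_r}\frac{1}{\lambda_{n_1}^{k_1}\cdots\lambda_{n_r}^{k_r}}
\]
converges for every admissible index.
These sums satisfy duality if and only if $\lambda_n=n\lambda_1$ for all $n$.
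\end{corollary}

The \emph{duality deduction problem} asks whether duality follows from the regularized double shuffle relations (see \cite[Section~7.2]{KawamuraMaesaka}).
We do not solve that problem, but our classification answers it for multiple Dirichlet series with distinct frequencies and $v_n=1$.
We need only one family of double shuffle relations, namely \emph{Hoffman's relation}~\cite{Hoffman}
\begin{equation}\label{eq:hoffman}
\sum_{i=1}^rZ(k_1,\ldots,k_i+1,\ldots,k_r)
=\sum_{i=1}^r\sum_{j=1}^{k_i-1}Z(k_1,\ldots,k_{i-1},j,k_i+1-j,k_{i+1},\ldots,k_r).
\end{equation}

\begin{theorem}\label{thm:hoffman}
Suppose that $v_n=1$ for all $n$, that the $\lambda_n$ are distinct, and that $Z(\bk)$ converges absolutely for every admissible $\bk$.
If \eqref{eq:hoffman} holds for all admissible indices of depth at most two, then $Z$ is one of the series in Corollary~\ref{cor:ohno}, with $\gamma=0$ or $\xi=1$.
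In particular, $Z$ satisfies duality.
\end{theorem}

The proof of Theorem~\ref{thm:main} reverses the \emph{connected sum method} of Seki and Yamamoto~\cite{SekiYamamoto}.
They join two nested sums by the \emph{connector} $C(n,m)=n!\,m!/(n+m)!$, and use a telescoping identity to move letters from one sum to the other.
For a general series, the same procedure requires a function $C$ with
\begin{equation}\label{eq:connector}
C(n,m)=C(m,n),\qquad \beta_nC(n-1,m)=(\beta_n+\lambda_m)C(n,m),\qquad C(0,m)=v_m
\end{equation}
for all $n,m\geq1$.
The ``if'' part of the theorem follows by their argument, and the new content is the ``only if'' part.

We show that duality forces a solution of \eqref{eq:connector} to exist.
The generating function
\[
\sum_{M,N\geq0}Z(yx^My^Nx)s^Mt^N
\]
is meromorphic in $s$ when $t$ is small, with poles at the frequencies.
Duality makes it symmetric, and hence meromorphic on all of $\bbC^2$.
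Its double residues give the connector.
The two ways of passing from $C(n,m)$ to $C(n-1,m-1)$ then give an equation that determines $\lambda_n$ and $\beta_n$.
This last step resembles Leonard's classification of orthogonal polynomials with orthogonal duals~\cite{Leonard}.

\section{The connector}
In this section, we construct the connector and then determine it.
Let $\Lambda\coloneqq\{\lambda_n\mid n\geq1\}$, and put $I(\lambda)\coloneqq\{n\mid\lambda_n=\lambda\}$ for $\lambda\in\Lambda$.
Since $|\lambda_n|\to\infty$, each $I(\lambda)$ is finite, and each disc contains finitely many points of $\Lambda$.

Let $\cM$ be the space of meromorphic functions on $\bbC$ whose poles are simple and lie in $\Lambda$.
We identify such a function with its Taylor series at $0$.
For $F\in\cM$ and $\lambda\in\Lambda$, we use the normalized residue
\[
\res_\lambda F\coloneqq\lim_{t\to\lambda}(1-t/\lambda)F(t).
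\]
For a power series $F=\sum_Nf_Nt^N$, put $\|F\|_\varepsilon\coloneqq\sum_N|f_N|\varepsilon^N$.
The following lemma is an instance of the classical logarithmic convexity of the domain of convergence of a power series.

\begin{lemma}\label{lem:residue}
Let $F_n$ and $G_n$ $(n\geq1)$ be power series with $\sum_n(\|F_n\|_\varepsilon+\|G_n\|_\varepsilon)<\infty$ for some $\varepsilon>0$.
Assume that
\begin{equation}\label{eq:two_expansions}
\sum_{n\geq1}\frac{F_n(t)}{1-s/\lambda_n}=\sum_{m\geq1}\frac{G_m(s)}{1-t/\lambda_m}
\end{equation}
near $(s,t)=(0,0)$.
Put $F^\lambda\coloneqq\sum_{n\in I(\lambda)}F_n$ and $G^\lambda\coloneqq\sum_{n\in I(\lambda)}G_n$.
Then, for all $\lambda,\lambda'\in\Lambda$, we have $F^\lambda,G^{\lambda'}\in\cM$ and
\[
\res_{\lambda'}F^\lambda=\res_\lambda G^{\lambda'}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<\min_n|\lambda_n|$.
Fix $R>\varepsilon$, and put
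\[
P(s)\coloneqq\prod_{\lambda\in\Lambda,\ |\lambda|\leq R}(1-s/\lambda),\qquad P_\lambda(s)\coloneqq\frac{P(s)}{1-s/\lambda}.
\]
Let $H(s,t)$ be $P(s)P(t)$ times the function in \eqref{eq:two_expansions}.
The functions $P_\lambda$, for $\lambda\in\Lambda$, are holomorphic and uniformly bounded on $|s|<R$.
Thus the left side of \eqref{eq:two_expansions} extends $H$ to a bounded holomorphic function on $\{|s|<R,\ |t|<\varepsilon\}$.
The right side does the same on $\{|s|<\varepsilon,\ |t|<R\}$.
By Cauchy's estimates, the coefficient $h_{M,N}$ of $s^Mt^N$ in $H$ satisfies
\[
h_{M,N}=O(R^{-M}\varepsilon^{-N})\qquad\text{and}\qquad h_{M,N}=O(\varepsilon^{-M}R^{-N}).
\]
Taking the geometric mean gives $h_{M,N}=O(\rho^{-M-N})$, where $\rho\coloneqq\sqrt{\varepsilon R}$.
Hence $H$ is holomorphic on $\{|s|<\rho,\ |t|<\rho\}$.

Let $\lambda,\lambda'\in\Lambda$ have absolute value less than $\rho$.
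For $|t|<\varepsilon$, the left side of \eqref{eq:two_expansions} gives
\[
H(\lambda,t)=P_\lambda(\lambda)P(t)F^\lambda(t),
\]
and $P_\lambda(\lambda)\neq0$.
Therefore $F^\lambda$ extends meromorphically to $|t|<\rho$, its poles there are simple and lie in $\Lambda$, and
\[
\res_{\lambda'}F^\lambda=\frac{H(\lambda,\lambda')}{P_\lambda(\lambda)P_{\lambda'}(\lambda')}.
\]
The same argument applies to $G^{\lambda'}$ and gives the same value for $\res_\lambda G^{\lambda'}$.
Since $\rho\to\infty$ as $R\to\infty$, the lemma follows.
\end{proof}

To apply the lemma, we cut a nested series into two parts.
For a word $g$ and $n\geq1$, define $L_g(n)$ and $R_g(n)$ recursively by
\begin{alignat*}{3}
L_1(n)&\coloneqq\frac1{\beta_n},&\qquad L_{gx}(n)&\coloneqq\frac{L_g(n)}{\lambda_n},&\qquad L_{gy}(n)&\coloneqq\frac1{\beta_n}\sum_{0<j<n}L_g(j),\\
R_1(n)&\coloneqq\frac{v_n}{\lambda_n},& R_{xg}(n)&\coloneqq\frac{R_g(n)}{\lambda_n},& R_{yg}(n)&\coloneqq\sum_{j>n}\frac{R_g(j)}{\beta_j}.
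\end{alignat*}
Suppose that $Z$ is tame.
Since $R_g(n)/\beta_n$ is the part of $Z(ygx)$ with $n_1=n$, the series $R_g(n)$ converges absolutely.
For all words $g,h$, we have
\begin{equation}\label{eq:cut}
Z(yghx)=\sum_{n\geq1}L_g(n)R_h(n),\qquad \sum_{n\geq1}|L_g(n)R_h(n)|\leq K^{|g|+|h|+2}.
\end{equation}
We extend $L_g$, $R_g$, $Z$ and $\tau$ by $\bbC$-linearity.

\begin{proposition}\label{prop:existence}
If $Z$ is tame and satisfies duality, then there is a function $C$ satisfying \eqref{eq:connector}.
\end{proposition}

\begin{proof}
For a linear combination $h$ of words, put
\[
\Phi_h(n;t)\coloneqq\sum_{N\geq0}R_{y^N\tau(h)}(n)\,t^N.
\]
Duality gives $Z(ygx^My^N\tau(h)x)=Z(yhx^Ny^M\tau(g)x)$.
Multiplying by $s^Mt^N$, summing over $M,N\geq0$, and using \eqref{eq:cut}, we obtain
\begin{equation}\label{eq:generating}
\sum_{n\geq1}\frac{L_g(n)\Phi_h(n;t)}{1-s/\lambda_n}=\sum_{m\geq1}\frac{L_h(m)\Phi_g(m;s)}{1-t/\lambda_m}.
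\end{equation}
By the bound in \eqref{eq:cut}, the numerators satisfy the hypothesis of Lemma~\ref{lem:residue} for any $\varepsilon<1/K$.

We have $L_{y^i}(j)=0$ for $j\leq i$, and $L_{y^i}(i+1)=(\beta_1\cdots\beta_{i+1})^{-1}\neq0$.
Hence the functions $L_{y^i}$ span the space of functions on any finite set of positive integers.
For each $n$, we can therefore choose a polynomial $e_n\in\bbC[y]$ with
\[
L_{e_n}(n)=1,\qquad L_{e_n}(j)=0\quad\text{for }j\in I(\lambda_n)\setminus\{n\}.
\]
Apply Lemma~\ref{lem:residue} to \eqref{eq:generating} with $g=e_n$, $h=e_m$, $\lambda=\lambda_n$ and $\lambda'=\lambda_m$.
It shows that $\Phi_{e_m}(n;t)\in\cM$, and that
\[
C(n,m)\coloneqq\res_{\lambda_m}\Phi_{e_m}(n;t)\qquad(n,m\geq1)
\]
is symmetric in $n$ and $m$.
Set $C(0,m)\coloneqq v_m$.

It remains to prove the recurrence.
Fix $m$, let $h=e_m$, and put
\[
\Psi(n;t)\coloneqq t\sum_{j>n}\frac{\Phi_h(j;t)}{\beta_j}\qquad(n\geq0).
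\]
For $n\geq1$, the definition of $R_{yg}$ gives $\Psi(n;t)=\Phi_h(n;t)-R_{\tau(h)}(n)$.
For $n=0$, duality and \eqref{eq:cut} give
\[
\Psi(0;t)=\sum_{N\geq0}Z(y^{N+1}\tau(h)x)t^{N+1}=\sum_{N\geq0}Z(yhx^{N+1})t^{N+1}
=\sum_{j\geq1}L_h(j)v_j\frac{t/\lambda_j}{1-t/\lambda_j}.
\]
In both cases, $\Psi(n;t)\in\cM$ and $\res_{\lambda_m}\Psi(n;t)=C(n,m)$.
Applying $\res_{\lambda_m}$ to
\[
\Psi(n-1;t)=\Psi(n;t)+\frac{t}{\beta_n}\Phi_h(n;t)\qquad(n\geq1),
\]
we obtain $C(n-1,m)=(1+\lambda_m/\beta_n)C(n,m)$.
\end{proof}

\begin{remark}
If the $\lambda_n$ are distinct, we may take $e_n$ to be the constant $\beta_n$.
The proof then uses only the relations $Z(yx^My^Nx)=Z(yx^Ny^Mx)$ for $M,N\geq0$.
Since duality is not assumed anywhere else, these relations imply all the other duality relations for a tame series with distinct frequencies.
\end{remark}

\begin{proposition}\label{prop:classification}
Suppose that $C$ satisfies \eqref{eq:connector}.
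Then $\lambda_n$, $\beta_n$ and $v_n$ are as in \textup{(I)} or \textup{(II)}, except possibly for the inequalities $\re\alpha>-1$ and $|q\eta|<1$.
For $n,m\geq1$, the function $C(n,m)$ is a nonzero constant multiple of
\begin{equation}\label{eq:explicit}
\frac{\Gamma(n+\gamma+1)\Gamma(m+\gamma+1)}{\Gamma(n+m+\alpha+\gamma+1)}
\qquad\text{or}\qquad
q^{nm}(\xi q^{n+m+1};q)_\infty\,\pi_n\pi_m,
\end{equation}
respectively, where $\pi_n\coloneqq\prod_{j=2}^n(\eta-\xi q^j)$.
\end{proposition}

\begin{proof}
By the recurrence, $C(n-1,m)\neq0$ implies $C(n,m)\neq0$.
Some $v_m$ is nonzero, so by symmetry there is an $n_0\geq2$ with $C(n,m)\neq0$ for all $n,m\geq n_0$.
When $m$ is large, we also have $\beta_j+\lambda_m\neq0$ for every $j\leq n_0$.
Consequently, for each fixed $n\geq1$,
\begin{equation}\label{eq:nonzero}
C(n,m)\neq0\quad\text{for all sufficiently large }m.
\end{equation}

Let $n,m\geq2$ and $C(n,m)\neq0$.
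Lowering the two arguments of $C$ in the two possible orders, we find
\[
(\beta_n+\lambda_{m-1})(\beta_m+\lambda_n)=\beta_n\beta_m\frac{C(n-1,m-1)}{C(n,m)}=(\beta_m+\lambda_{n-1})(\beta_n+\lambda_m).
\]
With $\delta_n\coloneqq\lambda_n-\lambda_{n-1}$, this becomes
\begin{equation}\label{eq:compatibility}
\delta_n\beta_n-\delta_m\beta_m=\lambda_n\delta_m-\lambda_m\delta_n.
\end{equation}
If $C(n,m)$, $C(m,l)$ and $C(l,n)$ are all nonzero, the sum of the three corresponding equations is
\[
\det\begin{pmatrix}1&\lambda_n&\delta_n\\1&\lambda_m&\delta_m\\1&\lambda_l&\delta_l\end{pmatrix}=0.
\]
Hence the points $(\lambda_n,\delta_n)$ with $n\geq n_0$ lie on one line in $\bbC^2$.
The first coordinate is not constant on this line, because $|\lambda_n|\to\infty$.
For $2\leq n<n_0$, choose large $m,l$ with $\lambda_m\neq\lambda_l$ and use \eqref{eq:nonzero}.
This shows that $(\lambda_n,\delta_n)$ lies on the same line.
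Thus there are constants $q,\nu$ with $\delta_n=(1-q)\lambda_n+\nu$ for all $n\geq2$.

The right side of \eqref{eq:compatibility} is now $\nu(\lambda_n-\lambda_m)$.
By \eqref{eq:nonzero}, the quantity $\theta\coloneqq\delta_n\beta_n-\nu\lambda_n$ is independent of $n\geq2$.
We have shown that
\begin{equation}\label{eq:grid}
q\lambda_n=\lambda_{n-1}+\nu,\qquad \delta_n\beta_n=\nu\lambda_n+\theta\qquad(n\geq2).
\end{equation}

Suppose that $q=1$.
Then $\nu\neq0$, since $\lambda_n$ is unbounded.
With $\mu=\nu$, equation \eqref{eq:grid} gives $\lambda_n=\mu(n+\alpha)$ and $\beta_n=\lambda_n+\theta/\mu=\mu(n+\gamma)$ for some $\alpha,\gamma$.

Suppose that $q\neq1$.
Then $\lambda_n+\nu/(1-q)$ is multiplied by $q$ when $n$ decreases by one.
Since it is unbounded, we have $0<|q|<1$, and it equals $\mu q^{-n}$ for some $\mu\neq0$.
Write $\nu=(1-q)\mu\eta$.
Then $\lambda_n=\mu(q^{-n}-\eta)$ and $\delta_n=(1-q)\mu q^{-n}$, and \eqref{eq:grid} gives $\beta_n=\mu(\eta-\xi q^n)$ for some $\xi$.

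For $n\geq2$, we have in the two cases
\[
\frac{\beta_n+\lambda_m}{\beta_n}=\frac{n+m+\alpha+\gamma}{n+\gamma}
\qquad\text{and}\qquad
\frac{\beta_n+\lambda_m}{\beta_n}=\frac{q^{-m}(1-\xi q^{n+m})}{\eta-\xi q^n}.
\]
So the symmetric functions \eqref{eq:explicit} satisfy the recurrence in \eqref{eq:connector} for $n\geq2$.
They are finite, and nonzero for large $n,m$, because $\beta_n\neq0$ for $n\geq2$.
The quotient of $C$ by \eqref{eq:explicit} is therefore constant for large $n,m$.
The recurrence expresses values at smaller arguments through values at larger ones, so the proportionality holds for all $n,m\geq1$.
Finally, $\beta_1v_n=(\beta_1+\lambda_n)C(1,n)$ gives the formula for $v_n$.
\end{proof}

\section{The connected sum}
We next prove that the series of types (I) and (II) satisfy duality, and complete the proofs of Theorem~\ref{thm:main} and its corollaries.
Until the proof of Theorem~\ref{thm:main}, assume that $Z$ is of one of these types.
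Let $C$ be the constant multiple of \eqref{eq:explicit} for which $\beta_1v_n=(\beta_1+\lambda_n)C(1,n)$, and put $C(0,n)\coloneqq v_n$.
By the computation at the end of the preceding proof, $C$ satisfies \eqref{eq:connector}.

For $0<\varepsilon\leq1$, put
\[
\omega_n\coloneqq\frac1{|\beta_n|}\prod_{0<j<n}\left(1+\frac{\varepsilon}{|\beta_j|}\right),\qquad \ell\coloneqq\max\Bigl(1,\max_n|\lambda_n|^{-1}\Bigr).
\]
Let $|L_g|(n)$ be the sum of the absolute values of the terms of $L_g(n)$.
Expanding the product in $\omega_n$, we see that
\begin{equation}\label{eq:Lbound}
|L_g|(n)\leq(\ell/\varepsilon)^{|g|}\,\omega_n.
\end{equation}

\begin{lemma}[Convergence]\label{lem:convergence}
For each $m\geq1$, we have $C(n,m)\to0$ as $n\to\infty$.
If $\varepsilon$ is small enough, then
\begin{equation}\label{eq:summable}
\sum_{n,m\geq1}\omega_n|C(n,m)|\,\omega_m<\infty.
\end{equation}
Moreover, $Z$ is tame.
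\end{lemma}

\begin{proof}
In type~(I), we have $\omega_n=O(n^{-1+\varepsilon/|\mu|})$.
For $m\leq n$,
\[
\frac{\Gamma(n)\Gamma(m)}{\Gamma(n+m)}=\frac1n\prod_{j=1}^{m-1}\frac{j}{n+j}\leq\frac{2^{1-m}}{n}.
\]
Together with $\Gamma(n+z)\sim n^z\Gamma(n)$, this gives
\[
C(n,m)=O\bigl(2^{-m}m^{1+\re\gamma}\,n^{-1-\re\alpha}\bigr)\qquad(1\leq m\leq n).
\]
The first two assertions follow by symmetry, provided that $\varepsilon/|\mu|<1+\re\alpha$.

In type~(II), the inequality $nm\geq n+m-1$ gives $C(n,m)=O(|q^n\pi_n|\,|q^m\pi_m|)$.
The ratio of consecutive terms of $|q^n\pi_n|$ tends to $|q\eta|<1$.
For the sequence $\omega_n|q^n\pi_n|$, the ratio of the $n$th term to the preceding one is
\[
\frac{|q|(|\beta_{n-1}|+\varepsilon)}{|\mu|}\longrightarrow|q\eta|+\frac{|q|\varepsilon}{|\mu|},
\]
and this limit is less than $1$ for small $\varepsilon$.
The first two assertions follow again.

In both types, $v_n/\lambda_n=O(|C(1,n)|)$, so $\sum_n\omega_n|v_n/\lambda_n|$ converges.
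By \eqref{eq:Lbound}, $|Z|(ygx)$ is at most $(\ell/\varepsilon)^{|g|}$ times this sum.
Hence $Z$ is tame.
\end{proof}

\begin{definition}[The connected sum]
For words $g,h$, we put
\[
S(g,h)\coloneqq\sum_{n,m\geq1}L_g(n)\,C(n,m)\,L_h(m).
\]
\end{definition}

By \eqref{eq:Lbound} and \eqref{eq:summable}, this is absolutely convergent as a multiple series.
The symmetry of $C$ gives $S(g,h)=S(h,g)$.

\begin{proposition}[The boundary condition and the transport relations]\label{prop:transport}
For all words $g,h$, we have
\[
S(g,1)=Z(ygx),\qquad S(gy,h)=S(g,hx),\qquad S(gx,h)=S(g,hy).
\]
\end{proposition}

\begin{proof}
The recurrence in \eqref{eq:connector} reads $C(j-1,m)-C(j,m)=\lambda_mC(j,m)/\beta_j$.
Summing over $j>n$ and using Lemma~\ref{lem:convergence}, we obtain
\begin{equation}\label{eq:telescope}
\sum_{j>n}\frac{C(j,m)}{\beta_j}=\frac{C(n,m)}{\lambda_m}\qquad(n\geq0,\ m\geq1).
\end{equation}
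The case $n=0$ and the symmetry of $C$ give $S(g,1)=\sum_nL_g(n)v_n/\lambda_n=Z(ygx)$.
The cases $n\geq1$ give
\[
S(gy,h)=\sum_{n,m\geq1}L_g(n)\sum_{j>n}\frac{C(j,m)}{\beta_j}L_h(m)=\sum_{n,m\geq1}L_g(n)\,C(n,m)\frac{L_h(m)}{\lambda_m}=S(g,hx).
\]
The last relation follows from this one by the symmetry of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be of type (I) or (II).
It is tame by Lemma~\ref{lem:convergence}.
Moving the letters of $g$ one at a time by Proposition~\ref{prop:transport}, we obtain
\[
Z(ygx)=S(g,1)=S(1,\tau(g))=S(\tau(g),1)=Z(y\tau(g)x).
\]
This is duality, since $\tau(ygx)=y\tau(g)x$.

Conversely, let $Z$ be tame and satisfy duality.
By Propositions~\ref{prop:existence} and~\ref{prop:classification}, only the inequalities on $\alpha$ and $\eta$ remain to be checked.
The series $Z(2)=\sum_nv_n/(\beta_n\lambda_n)$ converges absolutely.
In the first case, its $n$th term is asymptotic to a nonzero multiple of $n^{-2-\alpha}$, so $\re\alpha>-1$.
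In the second case, we may assume that $\eta\neq0$.
The $n$th term is then asymptotic to a nonzero multiple of $(q\eta)^n$, so $|q\eta|<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ohno}]
Let $Z$ be of type (I) or (II), with $v_n=1$.
Then $(\beta_1+\lambda_n)C(1,n)=\beta_1$.
Substituting this into $\beta_nC(n-1,1)=(\beta_n+\lambda_1)C(n,1)$ gives
\[
\beta_n(\lambda_n-\lambda_{n-1})=\lambda_1(\beta_1+\lambda_{n-1})\qquad(n\geq2).
\]
In type~(I), both sides are linear in $n$, and comparing coefficients gives $\alpha=0$ and $\beta_1=\mu(1+\gamma)$.
In type~(II), both sides are linear in $q^{-n}$, and we get $\eta=1$ and $\beta_1=\mu(1-\xi q)$.
These are the two stated families.

Conversely, for these parameters, the formulas of Theorem~\ref{thm:main} give $v_n=\kappa\mu$ and $v_n=\kappa\mu(\xi q^2;q)_\infty$, respectively.
Both are nonzero constants, so we can choose $\kappa$ to make $v_n=1$.
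\end{proof}

\begin{lemma}\label{lem:positive}
Suppose that all $\lambda_n$, $c_n$ and $v_n$ are positive.
If $Z(\bk)$ converges for every admissible $\bk$ and satisfies duality, then $Z$ is tame.
\end{lemma}

\begin{proof}
Let $\bk$ be admissible of depth $r$ and weight $k$.
Since $\lambda_n^{-1}\leq\ell$, we have
\[
Z(\bk)\leq\ell^{k-r-1}Z(y^rx)=\ell^{k-r-1}Z(yx^r)\leq\ell^{k-2}Z(2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hamburger}]
The convergence of $\sum_n\lambda_n^{-2}$ implies $\lambda_n\to\infty$.
So the sums form a multiple Dirichlet series with $c_n=v_n=1$.
If it satisfies duality, it is tame by Lemma~\ref{lem:positive}, and Corollary~\ref{cor:ohno} applies.
The second family there has $|c_n|\to\infty$, so we must have $\lambda_n=\mu n$.
The converse is the classical duality.
\end{proof}

\begin{remark}
We do not know whether tameness can be replaced by absolute convergence in Theorem~\ref{thm:main} when the terms are not positive.
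\end{remark}

\section{Hoffman's relation}
We finally apply the method of residues to \eqref{eq:hoffman}.
In this section, $Z$ satisfies the hypotheses of Theorem~\ref{thm:hoffman}.
Put $\lambda_0\coloneqq0$ and $\delta_n\coloneqq\lambda_n-\lambda_{n-1}$ for $n\geq1$; all $\delta_n$ are nonzero.
For $0\leq m<n$, define
\[
T(m,n)\coloneqq\sum_{m<j<n}\frac1{\beta_j}\left(\frac{\lambda_m}{\lambda_j-\lambda_m}+\frac{\lambda_j}{\lambda_j-\lambda_n}\right),
\qquad
T(n,\infty)\coloneqq\sum_{j>n}\frac1{\beta_j}\cdot\frac{\lambda_n}{\lambda_j-\lambda_n}.
\]
The last series converges absolutely because $Z(2)$ does.

\begin{lemma}\label{lem:hoffman}
For $1\leq m<n$, we have
\[
T(m,n)-T(0,n)=\frac1{\lambda_m}-T(0,m).
\]
\end{lemma}

\begin{proof}
For $r=1,2$, multiply \eqref{eq:hoffman} by $s_1^{k_1-1}\cdots s_r^{k_r-1}$ and sum over the admissible indices of depth $r$.
On the right side, splitting an entry $k$ between two summation variables $a<b$ contributes the factor
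\begin{equation}\label{eq:split}
\frac1{\beta_a\beta_b}\sum_{k\geq2}s^{k-1}\sum_{j=1}^{k-1}\frac1{\lambda_a^{j-1}\lambda_b^{k-j}}
=\frac1{\beta_a\beta_b}\cdot\frac{s/\lambda_b}{(1-s/\lambda_a)(1-s/\lambda_b)}.
\end{equation}
On compact subsets of $(\bbC\setminus\Lambda)^r$, the resulting series are dominated by multiples of $|Z|(y^rx)$ and $|Z|(y^{r+1}x)$.
The same holds near a point of $\Lambda^r$ after multiplication by the corresponding factors $1-s_i/\lambda$, since the frequencies are distinct.
Hence we may take residues term by term.
The normalized residues of \eqref{eq:split} at $s=\lambda_a$ and $s=\lambda_b$ are
\[
\frac1{\beta_a\beta_b}\cdot\frac{\lambda_a}{\lambda_b-\lambda_a}\qquad\text{and}\qquad\frac1{\beta_a\beta_b}\cdot\frac{\lambda_a}{\lambda_a-\lambda_b}.
\]

For $r=1$, take the residue at $s_1=\lambda_n$ and multiply by $\beta_n$.
For $r=2$, take the residues at $s_1=\lambda_m$ and $s_2=\lambda_n$ and multiply by $\beta_m\beta_n$.
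We obtain
\[
\frac1{\lambda_n}=T(0,n)+T(n,\infty),\qquad
\frac1{\lambda_m}+\frac1{\lambda_n}=T(0,m)+T(m,n)+T(n,\infty).
\]
The difference of these equations is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoffman}]
By Lemma~\ref{lem:hoffman}, the difference $T(m,n+1)-T(m,n)$ does not depend on $m$ for $0\leq m<n$.
Hence, for $1\leq l<n$,
\begin{align*}
0&=T(l-1,n+1)-T(l-1,n)-T(l,n+1)+T(l,n)\\
&=c_n\left(\frac1{\lambda_n-\lambda_{l-1}}-\frac1{\lambda_n-\lambda_l}\right)+c_l\left(\frac1{\lambda_l-\lambda_{n+1}}-\frac1{\lambda_l-\lambda_n}\right).
\end{align*}
Here we wrote the summand of $T(m,n)$ as $c_j/(\lambda_j-\lambda_m)+c_j/(\lambda_j-\lambda_n)-1/\beta_j$.
After rearranging, we have
\begin{equation}\label{eq:factorization}
\frac{\lambda_{n+1}-\lambda_l}{\lambda_n-\lambda_{l-1}}=\frac{c_l}{\delta_l}\cdot\frac{\delta_{n+1}}{c_n}\qquad(1\leq l<n).
\end{equation}
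Divide \eqref{eq:factorization} by its case $l=1$, and let $n\to\infty$.
The left side tends to $1$, so $c_l/\delta_l=c_1/\delta_1$ for all $l$.

The quantity in \eqref{eq:factorization} therefore depends only on $n$; call it $Q_n$.
Subtracting the equations
\[
\lambda_{n+1}-\lambda_1=Q_n\lambda_n,\qquad\lambda_{n+1}-\lambda_l=Q_n(\lambda_n-\lambda_{l-1}),
\]
we get $\lambda_l=\lambda_1+Q_n\lambda_{l-1}$ for $l<n$.
Taking $l=2$ shows that $Q_n=q^{-1}$ for all $n\geq3$, where $q\coloneqq\lambda_1/\delta_2$.
It follows that $\delta_l=\lambda_1q^{1-l}$ for all $l\geq1$.
Since $|\lambda_n|\to\infty$, either $q=1$ and $\lambda_n=\mu n$, or $0<|q|<1$ and $\lambda_n=\mu(q^{-n}-1)$, for some $\mu\neq0$.

Finally, Lemma~\ref{lem:hoffman} with $(m,n)=(1,2)$ reads $c_1/\delta_2=1/\lambda_1$.
Thus $c_1=q^{-1}$, and $c_n=c_1\delta_n/\delta_1=q^{-n}$ for all $n$.
These are the series of Corollary~\ref{cor:ohno} with $\gamma=0$ and $\xi=1$, respectively.
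\end{proof}

\end{document}
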